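\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Asymptotically fair incongruent equipartitions of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupavskii, Pach and Tardos, answering a question of R.\ Nandakumar, proved that pairwise incongruent triangles of equal area and equal perimeter cannot tile the plane. Frettl\"oh and Richter found vertex-to-vertex tilings by pairwise incongruent triangles of unit area whose perimeters are bounded, and later even confined to an arbitrarily short interval. We show that the perimeters can in addition converge. More precisely, the tiles can converge to any prescribed triangle of unit area, while no distance between two vertices of the tiling occurs twice. We also extend the theorems of Frettl\"oh and Richter to face-to-face tilings by simplices in every dimension.
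\end{abstract}

\maketitle

\section{Introduction}

Many tiling problems become hard as soon as one forbids the repetition of a tile. A number of them go back to the blog of R.\ Nandakumar \cite{nblog}. One of these reads as follows.

\begin{quest}\label{q:fair}
Is there a tiling of the plane by pairwise incongruent triangles that agree in area and in perimeter?
\end{quest}

Congruence always includes reflections. Kupavskii, Pach and Tardos \cite{kpt1} showed that the answer is ``No''. For convex quadrangles and pentagons it is ``Yes'' \cite{fr2,fr3}. For triangles it remains to find out how close to equal the perimeters can be. Tilings with bounded perimeters were given in \cite{f} (partly) and in \cite{kpt2}. The strongest results we know of are due to Frettl\"oh and Richter.

\begin{thm}[\cite{fr1,fr2}]\label{thm:fr}
The plane has a vertex-to-vertex tiling by pairwise incongruent triangles of unit area and bounded perimeter \cite{fr1}. For every $\epsilon>0$ such a tiling can be obtained from the periodic tiling by equilateral triangles by moving each vertex by at most $\epsilon$ \cite{fr2}.
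\end{thm}

Both constructions stack sheared copies of a single tiled strip. Hence the same edge lengths and the same distortion come back in every strip. Tilings with equal areas and equal perimeters are called \emph{fair}, so let us call a tiling by tiles of equal area \emph{asymptotically fair} if the sequence of its perimeters converges.

\begin{quest}\label{q:asymp}
Is there an asymptotically fair vertex-to-vertex tiling of the plane by pairwise incongruent triangles?
\end{quest}

Our main result, Theorem~\ref{thm:main}, answers this affirmatively; see Table~\ref{tab}. For unit area the limit can be any number $p\ge p_0=2\cdot3^{3/4}$, where $p_0$ is the perimeter of the equilateral triangle and thus the least possible value. All perimeters can be kept arbitrarily close to $p$. Moreover, incongruence holds in a much stronger form: all distances between vertices, in particular all edge lengths, are different. The proof occupies Section~\ref{sec:main}.

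\begin{table}[h]
\begin{tabular}{l|cl}
\hline
Perimeters & Exists? & Source\\
\hline
bounded & Yes & \cite{fr1}\\
in an arbitrarily short interval & Yes & \cite{fr2}\\
in an arbitrarily short interval and convergent & Yes & Theorem~\ref{thm:main}\\
equal & No & \cite{kpt1}\\
\hline
\end{tabular}
\medskip
\caption{Vertex-to-vertex tilings by incongruent triangles of unit area.\label{tab}}
\end{table}

The perimeters cannot become eventually constant, since two triangles with a common side, equal area and equal perimeter are congruent. In Section~\ref{sec:rate} we show that, for the combinatorial type of our tilings, their excess over $p_0$ cannot even be summable. Section~\ref{sec:dim} proves the analogue of Theorem~\ref{thm:fr} in every dimension.

Unlike the second part of Theorem~\ref{thm:fr}, Theorem~\ref{thm:main} controls the shapes and orientations of the tiles, but not their positions. We do not determine the best rate of convergence. We also leave open whether the perimeters can take just finitely many values, and whether Question~\ref{q:asymp} has a positive answer for simplices in dimension $d\ge3$.

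\subsection{Notation}
A \emph{tiling} is a covering by polytopes with disjoint interiors. It is \emph{face-to-face}, in the plane \emph{vertex-to-vertex (vtv)}, if any two tiles meet in a common face or not at all. An \emph{equipartition} is a tiling by tiles of unit volume.

Put $[u,v]=\frac12\det(u,v)$. Fix a triangle $\Delta=\conv\{0,e_0,e_1\}$ with $[e_0,e_1]=1$, and define $e_k$, $k\in\Z/6\Z$, by $e_{k-1}+e_{k+1}=e_k$. These vectors generate a lattice $L$, the vertex set of the periodic vtv tiling $\cP$ by translates of $\pm\Delta$. \emph{Row $j$ of direction $k$} is the lattice line $[e_k,x]=j$, and \emph{strip $j$} lies between rows $j$ and $j+1$. We use the hexagons and sectors
\[
H_R=\{x: |[e_k,x]|\le R\text{ for all }k\},\qquad
S_k=\{le_{k+1}+me_{k-1}: m/2<l\le 2m\}.
\]
After adding $0$ to $S_0$, the sectors partition the plane. Statements about direction $0$ carry over to direction $k$ by shifting indices. The letter $C$ stands for constants that depend only on $\Delta$.

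\subsection{Frames and shears}
A \emph{realisation} is a continuous map $\Phi:\R^2\to\R^2$ with $\Phi(0)=0$ that is affine on every $T\in\cP$, with linear part $g_T\in SL_2(\R)$. We call $g_T$ the \emph{frame} of $T$. If $\sup\|g_T-I\|<1$, then $\Phi-\mathrm{id}$ is a contraction. In this case $\Phi$ is a homeomorphism and $\Phi(\cP)$ is a vtv equipartition.

At $x\in L$ the vectors $v_k=\Phi(x+e_k)-\Phi(x)$ satisfy $[v_k,v_{k+1}]=1$. Hence there are numbers $a_k=a_k(x)$, the \emph{shears}, with
\[
v_{k-1}+v_{k+1}=(1+a_k)v_k .
\]
(This recurrence is familiar from frieze patterns \cite{cox2}.) One has $a_{k+3}(x+e_k)=-a_k(x)$. Any family of numbers with this antisymmetry is called a \emph{field}; it assigns a value to each directed edge. On crossing the edge from $x$ to $x+e_k$ from its right to its left, the frame $g$ turns into $gU_k(a_k(x))$, where
\[
U_k(s)=I+sN_k,\qquad N_ky=[e_k,y]\,e_k .
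\]
With $q_k=1+a_k$, the recurrence gives $[v_{k-2},v_{k+2}]=q_{k-1}q_kq_{k+1}-q_{k-1}-q_{k+1}$ as well as $[v_{k+2},v_{k+4}]=q_{k+3}$. Since $v_{k+4}=v_{k-2}$,
\begin{equation}\label{eq:F}
F_k:=a_k+a_{k+3}+a_{k-1}a_k+a_ka_{k+1}+a_{k-1}a_{k+1}+a_{k-1}a_ka_{k+1}=0 .
\end{equation}
For an arbitrary field $a$ and a vertex $x\in S_k$, let $F(a)(x)$ be the triple $(F_{k-1},F_k,F_{k+1})$ evaluated at $x$.

\begin{lem}\label{lem:local}
There is $\epsilon_1\in(0,\frac12)$ such that every field $a$ with $\sup|a|\le\epsilon_1$ and $F(a)=0$ is the field of shears of a realisation. The realisation is unique once the frame of one tile is prescribed.
\end{lem}

\begin{proof}
The crossing rule defines frames consistently if $U_0(a_0)\cdots U_5(a_5)=I$ at each vertex. Adjacent frames then agree on the common edge, so they determine $\Phi$. As $N_0,N_1,N_2$ span $\mathfrak{sl}_2$, the solutions of this matrix equation near $0\in\R^6$ form a $3$-manifold. By \eqref{eq:F} it lies in the set $F_{k-1}=F_k=F_{k+1}=0$, which near $0$ is a $3$-manifold too. So the two coincide near $0$.
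\end{proof}

\section{Asymptotically fair vtv equipartitions into triangles}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\Delta$ be a triangle of unit area and let $\epsilon>0$. There is a vertex-to-vertex tiling $\{T_1,T_2,\ldots\}$ of the plane by triangles of unit area, combinatorially equivalent to $\cP$, with the following properties.
\begin{itemize}
\item[(i)] No distance between two vertices of the tiling occurs twice, and no three vertices are collinear. In particular, the tiles are pairwise incongruent.
\item[(ii)] The Hausdorff distance from $T_n$ to the nearest translate of $\Delta$ or $-\Delta$ is less than $\epsilon$ for all $n$, and it tends to $0$ as $n\to\infty$.
\end{itemize}
\end{thm}

We describe the plan first. Coincidences cannot be repaired locally, since a polygon has only finitely many triangulations with prescribed areas \cite{fro}. To first order, \eqref{eq:F} says that a shear travels along its lattice line to infinity without getting weaker. We shall damp these disturbances by letting much broader and weaker ones cross them far from the origin. The new disturbances are damped later in the same way.

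Lemma~\ref{lem:correct} turns approximate solutions of $F(a)=0$ into exact ones, under a stability condition. With its help we can destroy any given coincidence (Lemma~\ref{lem:generic}) and add a broad disturbance (Lemma~\ref{lem:step}). The latter operation preserves stability (Lemma~\ref{lem:stable}), and it acts on the earlier disturbances through a Riccati equation. Lemma~\ref{lem:path} steers this equation so that the net effect is a contraction. An induction combines these steps.

\medskip

For a sequence indexed by $\Z$, the \emph{BV norm} is the supremum of the absolute values plus the total variation. For a field $w$, let $\|w\|$ be the sum, over all lattice lines, of the BV norm of the values of $w$ along the line. Let $X$ be the Banach space of fields of finite norm. Two non-parallel lines meet only once. Therefore, as in Glimm's interaction estimate \cite{gl},
\begin{equation}\label{eq:bil}
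\sum_{x\in L}|a_i(x)\,w_{i'}(x)|\le\|a\|\,\|w\|\qquad\text{for } i\not\equiv i' \pmod 3 .
\end{equation}
So $F$ is a polynomial map from $X$ to $\ell^1(L,\R^3)$, and $\|F'(a)-F'(\tilde a)\|\le C\|a-\tilde a\|$ for fields with entries in $[-1,1]$.

Fix a small $\epsilon_0>0$. A realisation is \emph{tame} if its field $a$ of shears lies in $X$ and all its frames are within $\epsilon_0$ of $I$. We take $\epsilon_0$ so small that this forces $\sup|a|\le\epsilon_1/2$, and that the local coordinates below are defined. If $\Phi$ is tame, $\Phi'$ is another realisation with $\|a'-a\|\le1$, and $T_0$ is any tile, then
\begin{equation}\label{eq:frames}
\sup_T\|g'_T-g_T\|\le C\big(\|g'_{T_0}-g_{T_0}\|+\|a'-a\|\big).
\end{equation}
Indeed, crossing an edge multiplies $g'g^{-1}$ by $gU_k(a'_k-a_k)g^{-1}$, and $T$ can be reached from $T_0$ by crossing each line at most once.

Let $\Phi$ be tame. If we follow strip $j$ of direction $k$ towards $e_k$, the frames converge to a \emph{limit frame} $g^k_j$. When we start at a tile $T$ with a vertex in $S_k\setminus H_R$, we cross only lines that miss $H_{R/2-2}$. Hence $g_T-g^k_j\to0$ as $R\to\infty$, uniformly for such tiles. Further,
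\[
g^k_j=g^k_{j-1}U_k(\alpha^k_j),
\]
where $\alpha^k_j$ is the limit of $a_k$ along row $j$, and $\sum_j|\alpha^k_j|<\infty$. Thus $v_k:=g^k_je_k$ does not depend on $j$, and the limits $g^k_{\pm\infty}$ exist. The tiles along the border of $S_k$ and $S_{k+1}$ show that $g^k_{+\infty}=g^{k+1}_{-\infty}$. This matrix maps $e_k,e_{k+1}$ to $v_k,v_{k+1}$. So the \emph{hexagon} $V(\Phi)=(v_k)_k$ belongs to
\[
\cV=\{(v_k)_k: [v_k,v_{k+1}]=1\text{ for all }k\}.
\]
These six equations have independent differentials at $E=(e_k)_k$, so $\cV$ is a manifold near $E$.

Put $n_k=\frac12(e_{k+1}-e_{k-1})$. For each $k$, a frame $g$ near $I$ has coordinates $\rho,\theta,\sigma$ given by
\[
v=ge_k=\rho\,(e_k+\theta n_k),\qquad gn_k=\rho^{-1}n_k+\sigma v .
\]
We call $\sigma$ its \emph{slope}. The slopes of the $g^k_j$ form a sequence $\sigma^k=(\sigma^k_j)_j$ of finite BV norm with $\sigma^k_j-\sigma^k_{j-1}=\alpha^k_j$. By the previous paragraph,
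\begin{equation}\label{eq:ends}
|\sigma^k_{\pm\infty}|\le C\,|V(\Phi)-E| .
\end{equation}

Next we define stability. Let $A$ be the Banach algebra of Laurent series in $z$ with the $\ell^1$-norm of the coefficients, and let $A_+$ be the subalgebra of power series. For a BV sequence $\sigma$ with differences $\alpha_j=\sigma_j-\sigma_{j-1}$ put
\[
J_j=\begin{pmatrix}-1&z^{-j}\\-z^j&1\end{pmatrix},\qquad
P=\cdots(I+\alpha_1J_1)(I+\alpha_0J_0)(I+\alpha_{-1}J_{-1})\cdots,\qquad Q=P_{22}.
\]
The product converges over $A$ and is Lipschitz in $\alpha$ on bounded subsets of $\ell^1$. We have $Q\in A_+$, because $(J_{j_r}\cdots J_{j_1})_{22}=\prod_i(1-z^{j_{i+1}-j_i})$. Let $\mu(\sigma)=\|1/Q\|$ if $Q$ is invertible in $A_+$, and $\mu(\sigma)=\infty$ otherwise. A tame realisation is \emph{$M$-stable} if $\|\sigma^k\|\le M$ and $\mu(\sigma^k)\le M$ for all $k$. From now on $K$ stands for constants that depend only on $\Delta$ and $M$, and $O(t^2)$ for a term of norm at most $Kt^2$.

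\begin{lem}\label{lem:correct}
There are $K$ and $\kappa>0$, depending only on $\Delta$ and $M$, with the following property. Let $\Phi$ be $M$-stable with shears $a$, and let $R$ be sufficiently large (depending on $\Phi$). Suppose that $\|w\|\le\kappa$, $\|F(a+w)\|\le\kappa$, and that $F(a+w)$ vanishes on $H_R$. Then $F(a+w+r)=0$ for some $r\in X$ that vanishes on all edges with an end in $H_R$ and satisfies $\|r\|\le K\|F(a+w)\|$.
\end{lem}

\begin{proof}
\emph{Step 1: a model for $F'(a)$.} Choose a large integer $W$. Define $\bar\sigma^k_j=\sigma^k_j$ for $-W\le j<W$, and replace the remaining terms by $\sigma^k_{\pm\infty}$. The differences $\bar\alpha^k_j$ vanish for $|j|>W$, and $\bar\alpha^k\to\alpha^k$ in $\ell^1$ as $W\to\infty$. So we may assume $\mu(\bar\sigma^k)\le2M$. Rows with $|j|\le W$ are called \emph{central}. Let $R>2W$. Then a vertex in $S_k\setminus H_R$ lies on no central row of direction $k\pm1$.

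For a vertex $x\in S_k\setminus H_R$ in row $j$ of direction $k$, let $(Dw)(x)$ be the derivative of $(F_{k-1},F_k,F_{k+1})$, applied to $w$, at the point with $a_k=-a_{k+3}=\bar\alpha^k_j$ and all other entries $0$. Let $Y_R$ be the space of $\ell^1$-functions from $L\setminus H_R$ to $\R^3$. For every $\delta>0$,
\begin{equation}\label{eq:model}
\|F'(a)w-Dw\|_{Y_R}\le\delta\|w\|
\end{equation}
if first $W$ and then $R$ are large enough. To see this, take for each line the largest deviation of $a$ from these model values at its vertices outside $H_R$. As in \eqref{eq:bil}, it suffices that the sum of these deviations be small. The non-central lines contribute a tail of the series defining $\|a\|$. As $R\to\infty$, the contribution of the central lines becomes at most $\sum_k\|\alpha^k-\bar\alpha^k\|_1+o(1)$.

\emph{Step 2: a right inverse of $D$.} Consider a vertex $x=le_1+me_{-1}$ of $S_0\setminus H_R$. It lies in row $j=l-m$. Write $b^+=w_1(x)$, $b^-=-w_4(x)$, $c^+=-w_2(x)$, $c^-=w_{-1}(x)$. Thus $b$ and $c$ are the values on the edges directed by $e_1$ and $e_{-1}$, and the signs $+,-$ refer to the strips $j$, $j-1$. With $\alpha=\bar\alpha^0_j$, the components of $(Dw)(x)$ are
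\begin{equation}\label{eq:D}
(1+\alpha)c^--c^+-\alpha b^-,\qquad w_0+w_3+\alpha(b^++c^-),\qquad (1+\alpha)b^+-b^--\alpha c^+ .
\end{equation}
The first and the third vanish if and only if
\begin{equation}\label{eq:transfer}
b^+-b^-=c^+-c^-=\alpha(c^--b^-).
\end{equation}
Let $f$ be a unit vector placed at a single vertex $x_0\in S_0\setminus H_R$. We first solve $Dw=f$ as if \eqref{eq:D} applied on all of $L$. Collect the values in strip $j$ in series $\hat b_j=\sum_m b\,z^m$ and $\hat c_j=\sum_l c\,z^l$. By \eqref{eq:transfer}, the equations for $b$ and $c$ read
\[
\binom{\hat b_j}{\hat c_j}=(I+\bar\alpha^0_jJ_j)\binom{\hat b_{j-1}}{\hat c_{j-1}},
\]
apart from an additional vector of monomials of norm at most $C$ in the row of $x_0$. We require $\hat b_{-\infty}=0$ and $\hat c_{+\infty}=0$. The second condition says that $Q\hat c_{-\infty}$ equals a given Laurent polynomial of norm at most $K$, where $Q$ belongs to $\bar\sigma^0$. Since $\mu(\bar\sigma^0)\le 2M$, it has a solution of norm at most $K$. Then all $\hat b_j,\hat c_j$ have norm at most $K$, and the norms of their increments in $j$ add up to at most $K$. We obtain $w_0$ by summing the middle equation along each row, starting with $0$ at the negative end. Altogether $\|w\|\le K$.

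Since $1/Q\in A_+$, the finitely many different series $\hat b_j,\hat c_j$ have only finitely many negative powers. Together with the boundary conditions, this shows that $w$ vanishes wherever $l+m$ is sufficiently negative. Now \eqref{eq:D} determines the outgoing values $b^+,c^-,w_0$ at a vertex from the incoming ones and $f$. By induction on $l+m$, the field $w$ is supported on the edges in the cone $x_0+\R_{\ge0}e_1+\R_{\ge0}e_{-1}$.

This cone misses $H_R$, and $l,m>R/2$ on it. Its vertices outside $S_0$ therefore lie on no central line. At these vertices both \eqref{eq:D} and the true $D$ consist of the three sums $w_i+w_{i+3}$. Hence $Dw=f$ for the true $D$. Superposition gives a linear map $G:Y_R\to X$ with $DG=\mathrm{id}$ and $\|G\|\le K$, whose values vanish on the edges with an end in $H_R$.

\emph{Step 3.} The map $f\mapsto f-F(a+w+Gf)$ on $Y_R$ has derivative $(D-F'(a+w+Gf))G$. If $\delta$ in \eqref{eq:model} and $\kappa$ are small in terms of $M$, this has norm at most $\frac12$ on the ball of radius $2\|F(a+w)\|$. So the map has a fixed point $f$ in that ball, and we put $r=Gf$.
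\end{proof}

A \emph{coincidence} is one of the countably many equations
\[
|\Phi(x)-\Phi(y)|^2-|\Phi(x')-\Phi(y')|^2=0,\qquad [\Phi(y)-\Phi(x),\Phi(y')-\Phi(x)]=0,
\]
where $\{x,y\}\neq\{x',y'\}$ are two-element subsets of $L$ in the first case, and $x,y,y'\in L$ are distinct in the second. As in \cite{kpt2,fr1}, we avoid them by showing that they do not hold identically in the free parameters.

\begin{lem}\label{lem:generic}
Let $\Phi$ be $M$-stable with frames within $\epsilon_0/2$ of $I$, and let $\delta>0$. Every given coincidence fails for some tame $\Phi'$ whose frames, hexagon and slope sequences (in the BV norm) differ from those of $\Phi$ by less than $\delta$.
\end{lem}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:correct} and so large that $H_R$ contains the points involved. Take a lattice parallelogram $\Pi\supseteq H_{R+1}$ with sides parallel to $e_1$ and $e_{-1}$. If $u=\Phi(x+e_{-1})-\Phi(x)$ and $v=\Phi(x+e_1)-\Phi(x)$, then the area conditions for the two tiles at the edge from $x$ to $x+e_0$ are equivalent to
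\[
\Phi(x+e_0)=\Phi(x)+\frac{u+v}{[u,v]},
\]
provided that $[u,v]\ne0$. So the images of the vertices on two sides of $\Pi$ are free parameters, and all other images in $\Pi$ are rational functions of them.

The left-hand side of the coincidence is not the zero function. To see this, consider the realisations given on $L$ by $x\mapsto B(x+s[e_k,x]^2e_k)$, with $s$ small and $B\in SL_2(\R)$ near $I$. Two vectors that differ even up to sign get different lengths under a suitable $B$. This settles the first type with $s=0$, unless $x-y=x'-y'$ after renaming. In that case choose $e_k$ parallel to neither $x-y$ nor $x-x'$. Before $B$ is applied, the two image vectors differ by $2s[e_k,x-y][e_k,x-x']e_k\ne0$, and their sum is not zero. For the second type, collinear points are mapped to a parabola if $e_k$ is not parallel to their line, and non-collinear points are settled by $s=0$.

Hence an arbitrarily small change of $\Phi|_\Pi$ preserves the areas and destroys the coincidence. Let $w$ be the resulting change of the shears on the edges with an end in $H_R$, and $w=0$ elsewhere. Lemmas~\ref{lem:correct} and~\ref{lem:local} extend the changed map from $H_R$ to the plane, with $\|a'-a\|$ as small as we like. The claim follows from \eqref{eq:frames}.
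\end{proof}

We turn to the damping mechanism, again in direction $0$. Let $v=\rho(e_0+\theta n_0)$ move with velocity $\dot v$. For a frame $g$ with $ge_0=v$ and slope $\sigma$, define $b$, $c$ and $\dot g$ by
\begin{equation}\label{eq:bc}
\dot v=g(be_1+ce_{-1}),\qquad \dot g=g\,(cN_{-1}-bN_1).
\end{equation}
Then $\dot ge_0=\dot v$. Using $e_{\pm1}=\frac12e_0\pm n_0$ one finds
\begin{equation}\label{eq:pq}
b-c=\rho^2\dot\theta,\qquad \tfrac12(b+c)=\dot\rho/\rho-\sigma\rho^2\dot\theta,\qquad
\dot gn_0=-\tfrac14(b-c)v-\tfrac12(b+c)gn_0 .
\end{equation}
The $e_0$-component of $gn_0$ is $\sigma\rho$. So the last equation gives
\begin{equation}\label{eq:riccati}
\dot\sigma=\Theta(\sigma):=\big(\sigma^2-\tfrac14\big)\rho^2\dot\theta-2\sigma\dot\rho/\rho .
\end{equation}
The solution map of this Riccati equation along a path of $v$ is a M\"obius transformation. We call it the \emph{transport} along the path.

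For a positive integer $\Lambda$, let $\chi_+$ be the sequence that is $0$ for $j<\Lambda$, increases by $1/\Lambda$ at each $j\in[\Lambda,2\Lambda)$, and then stays $1$. Let $\chi_-(j)=\chi_+(-1-j)$. Given $t>0$ and $\Lambda$, we write $\sigma'\approx\sigma$ if, in the BV norm,
\[
\sigma'=\sigma+\gamma_+\chi_++\gamma_-\chi_-+O(t^2)\qquad\text{with } |\gamma_\pm|\le Ct .
\]
It is important that the last constant does not depend on $M$.

\begin{lem}\label{lem:step}
Let $\Phi$ be $M$-stable with frames within $\epsilon_0/2$ of $I$, and let $t>0$ be small in terms of $M$. Let $\dot V=(\dot v_k)_k$ be tangent to $\cV$ at $V(\Phi)$, with $|\dot V|\le2t$. If first $R$ and then $\Lambda$ are sufficiently large, there is a tame $\Phi'$ that agrees with $\Phi$ on $H_R$ and satisfies
\[
\sup_T\|g'_T-g_T\|\le Kt,\qquad V(\Phi')=V(\Phi)+\dot V+O(t^2),\qquad
\sigma'^k\approx\sigma^k+\Theta_k(\sigma^k).
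\]
Here $\Theta_k$ is the polynomial \eqref{eq:riccati} belonging to $v_k$ and $\dot v_k$, applied termwise.
\end{lem}

\begin{proof}
Use the notation of the proof of Lemma~\ref{lem:correct}, with $W$ and $R$ so large that $\|\sigma^k-\bar\sigma^k\|\le t$ and that \eqref{eq:model} holds with $\delta=t$. Let $b^k_j,c^k_j$ be the numbers \eqref{eq:bc} for $v_k$, $\dot v_k$ and the slope $\bar\sigma^k_j$. They are at most $Ct$ in absolute value. Omitting $k$, we get from \eqref{eq:pq} and \eqref{eq:riccati}
\begin{equation}\label{eq:ids}
b_j-b_{j-1}=c_j-c_{j-1}=\bar\alpha_j(c_{j-1}-b_{j-1}),\qquad
\Theta(\bar\sigma_j)-\Theta(\bar\sigma_{j-1})=-\bar\alpha_j(b_j+c_{j-1}).
\end{equation}
Since $g^k_{+\infty}=g^{k+1}_{-\infty}$ and $\dot V$ is tangent to $\cV$, we also have
\begin{equation}\label{eq:match}
c^k_{+\infty}+b^{k+1}_{-\infty}=[\dot v_k,v_{k+1}]+[v_k,\dot v_{k+1}]=0 .
\end{equation}

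We define a field $w$. Call a row \emph{new} if $\Lambda\le|j|<2\Lambda$, where $\Lambda$ is much larger than $R$. A new row crosses the central rows in two places, which lie in consecutive sectors $S_k$ and $S_{k+1}$. At a crossing in $S_k$, give an edge of the new row in strip $j$ of direction $k$ the value $b^k_j/\Lambda$ if it is directed by $e_{k+1}$, and the value $c^k_j/\Lambda$ if it is directed by $e_{k-1}$. Away from the crossings, continue $w$ along the new row as a constant. By \eqref{eq:match} the two prescriptions agree between the crossings.

On the central row $j$ of direction $0$, let $w$ be zero near the origin. In $S_0$, let $w_0$ jump by $-\bar\alpha^0_j(b^0_j+c^0_{j-1})/\Lambda$ at each of the $\Lambda$ vertices with $m\in[\Lambda,2\Lambda)$, and let it be constant otherwise. Do the same in the other five sectors. On all remaining lines put $w=0$.

Then $\|w\|\le Kt$, and $w$ vanishes near $H_R$. Compare \eqref{eq:ids} with \eqref{eq:D} and \eqref{eq:transfer}. We see that $Dw=0$, except at those vertices of central rows that lie on exactly one new row. There are at most $CW^2$ such vertices, and there $|Dw|\le Ct/\Lambda$. For large $\Lambda$ it follows that
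\[
\|F(a+w)\|\le\|Dw\|+t\|w\|+C\|w\|^2\le Kt^2 .
\]
Lemmas~\ref{lem:correct} and~\ref{lem:local} give a realisation $\Phi'$ that agrees with $\Phi$ on $H_R$ and has shears $a'=a+w+O(t^2)$. Its frames are estimated by \eqref{eq:frames}.

Follow strip $0$ of direction $0$ from the boundary of $H_R$ to infinity. For large $R$, the absolute values of $a$ on the crossed edges add up to at most $t^2$. We cross the edges directed by $e_1$ from left to right, and those directed by $e_{-1}$ from right to left. Hence
\[
g'^0_0=g^0_0\,(I+c^0_0N_{-1}-b^0_0N_1)+O(t^2).
\]
By \eqref{eq:bc} this gives the claim for $v_0$, and the claim for the term $j=0$ of the slope sequence. The differences $\alpha'^0_j$ are the $\alpha^0_j$ plus the limits of $w_0$ along the rows, up to $O(t^2)$ in $\ell^1$. On the central rows these limits are $\Theta(\bar\sigma_j)-\Theta(\bar\sigma_{j-1})$ by \eqref{eq:ids}, and $\Theta(\bar\sigma)=\Theta(\sigma)+O(t^2)$. On each of the two blocks of new rows the limits are constant and at most $Ct/\Lambda$ in absolute value. They produce the terms $\gamma_\pm\chi_\pm$.
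\end{proof}

\begin{lem}\label{lem:stable}
Let $\cS$ be a relatively compact set of BV sequences, all with $\|\sigma\|\le M$, $\mu(\sigma)\le M$ and $|\sigma_{+\infty}-\sigma_{-\infty}|\le\frac12$. Let $t$ be small in terms of $M$, and let $\Lambda$ be large in terms of $\cS$ and $t$. Then $\sigma\in\cS$ and $\sigma'\approx\sigma$ imply $\mu(\sigma')\le(1+Ct)\mu(\sigma)$.
\end{lem}

\begin{proof}
By compactness, $\sum_{|j|\ge\Lambda}|\alpha_j|\le t^2$ for all $\sigma\in\cS$ if $\Lambda$ is large. Put $\varphi=\Lambda^{-1}\sum_{j=\Lambda}^{2\Lambda-1}z^j$. Let $\bar J_\pm$ be the mean of the $J_j$ over $\pm j\in[\Lambda,2\Lambda)$. Then $P'=(I+\gamma_+\bar J_+)P(I-\gamma_-\bar J_-)+O(t^2)$, and so
\[
Q'/Q=1+\gamma_+-\gamma_--\gamma_+\,\varphi P_{12}/Q-\gamma_-\,\varphi P_{21}/Q+O(t^2).
\]
We have $\|\varphi\|=1$ and $\|\varphi\,(z^n-1)\|\le2|n|/\Lambda$. Thus $\|\varphi f\|\to|f(1)|$ as $\Lambda\to\infty$, uniformly for $f$ in a relatively compact subset of $A$. This applies to $f=P_{12}/Q$ and $f=P_{21}/Q$. At $z=1$ all $J_j$ equal $J_0$, and $J_0^2=0$. So $P(1)=I+sJ_0$ with $s=\sigma_{+\infty}-\sigma_{-\infty}$, and $|f(1)|=|s|/(1+s)\le1$. Consequently $\|Q'/Q-1\|\le Ct$ once $Kt\le1$. Since $Q'/Q\in A_+$, a Neumann series completes the proof.
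\end{proof}

The next lemma uses the familiar fact that small loops can have non-trivial holonomy; see for instance \cite{mon}. Put $\Omega=[-\frac18,\frac18]$.

\begin{lem}\label{lem:path}
For every small $\eta>0$ there are a smooth path $\Gamma:[0,\infty)\to\cV$ with $\Gamma(0)=E$ and $|\Gamma'|,|\Gamma''|\le1$, and a non-increasing function $\eta(\tau)\le\eta$ tending to $0$, such that $|\Gamma(\tau)-E|\le\eta(\tau)$ and the following holds for each $k$. The transport along the $k$-th component of $\Gamma|_{[0,\tau]}$ has the form
\[
\sigma\mapsto\psi_\tau\big(\lambda(\tau)\,\sigma\big).
\]
Here $\lambda(\tau)\in(0,1]$ is non-increasing and tends to $0$, and the M\"obius maps $\psi_\tau^{\pm1}$ are within $\eta(\tau)$ of the identity in $C^3(\Omega)$.
\end{lem}

\begin{proof}
With $\xi=\rho^2\sigma$, equation \eqref{eq:riccati} becomes $\dot\xi=(\xi^2-\rho^4/4)\,\dot\theta$. Fix a small $\beta>0$ and a smooth function $u$ with compact support in $(0,\beta)$. Let $\theta$ run from $0$ to $\beta$ with $\rho^4=1+4u(\theta)$, and then back to $0$ with $\rho=1$. This is a loop for $v_k$ based at $e_k$. Denote its transport by $h_u$, so that $h_0=\mathrm{id}$.

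The flow of $d\xi/d\theta=\xi^2-\frac14$ has $\xi$-derivative $(\cosh\frac\theta2-2\xi\sinh\frac\theta2)^{-2}$. By variation of constants, the derivative of $u\mapsto h_u$ at $0$ sends $u$ to the vector field
\[
-\int_0^\beta u(\theta)\big(\cosh\tfrac\theta2-2\xi\sinh\tfrac\theta2\big)^2d\theta\;\partial_\xi .
\]
The functions $\cosh^2$, $\cosh\sinh$ and $\sinh^2$ are linearly independent on every interval. So all quadratic vector fields occur, and these form the Lie algebra of the M\"obius group. Apply the inverse function theorem on a suitable three-dimensional space of functions $u$. It yields arbitrarily small $u$ with $h_u(\sigma)=\lambda\sigma$ for some $\lambda<1$. If $\beta$ and $u$ are small, then the loop is small, and the transports along all its initial parts are close to the identity.

Extend this loop to a loop in $\cV$ by putting $v_{k\pm1}=e_{k\pm1}+s_\pm e_{k\pm2}$ and keeping the other three vectors fixed. The numbers $s_\pm$ are determined by $[v_{k-1},v_k]=[v_k,v_{k+1}]=1$. The vectors $v_{k\pm1}$ move back and forth on short segments. So their transports stay close to the identity and return to it.

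Now proceed in rounds. In round $n$ use loops for which the size, and the $C^3(\Omega)$-distance of all partial transports and their inverses from the identity, are at most $\eta/n$. For each $k$, repeat the loop until the product of its factors $\lambda$ is below $\frac12$. Run through the loops smoothly and slowly, coming to rest at the corners. Let $\lambda(\tau)$ be the product of the factors for $k$ of the completed loops, and let $\psi_\tau$ be the partial transport along the current loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma$ from Lemma~\ref{lem:path} for a small $\eta$. All constants $C,C_0,C_1$ below are independent of $\eta$. Let
\[
\cH=\{h\in C^3(\Omega): |h|,|h'|,|h''|,|h'''|\le2\}.
\]
This set contains the maps $\psi_\tau^{\pm1}$, is invariant under $h\mapsto h(\lambda\,\cdot)$ for $0<\lambda\le1$, and is relatively compact in $C^1(\Omega)$. Let $y,y'$ be sequences with values in $\frac12\Omega$, where $y$ is fixed and $\|y\|\le K$. For large $\Lambda$,
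\begin{equation}\label{eq:compose}
y'\approx y\quad\Longrightarrow\quad h\circ y'\approx h\circ y\quad\text{for all }h\in\cH .
\end{equation}
Indeed, BV is a Banach algebra, so Taylor's formula gives $h(y')=h(y)+h'(y)(y'-y)+O(t^2)$. Moreover, $(h'(y)-h'(y_{\pm\infty}))\chi_\pm\to0$ in BV as $\Lambda\to\infty$, uniformly in $h$.

\emph{Step sizes.} Put $M(\tau)=2e^{C_0\tau}$, with a constant $C_0$ to be fixed below. The constants $K$ and the smallness requirements on $t$ in the induction will depend only on $M(\tau)$. Choose a non-decreasing function $K_*(\tau)\ge2$ that exceeds all these constants, and such that every $t\le1/K_*(\tau)$ meets all these requirements. Put
\[
s(\tau)=\int_\tau^{\tau+1}\frac{\eta e^{-u}}{K_*(u)}\,du,\qquad \tau_0=0,\qquad t_n=s(\tau_n),\qquad \tau_{n+1}=\tau_n+t_n .
\]
The function $s$ is positive, non-increasing and $\frac12$-Lipschitz. Hence $\tau_n\to\infty$ and $t_{n+1}\ge t_n/2$. With $K_n=K_*(\tau_n)$ we have
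\begin{equation}\label{eq:steps}
K_nt_n\le\eta e^{-\tau_n},\qquad \sum_nK_nt_n^2\le e\eta .
\end{equation}

\emph{The induction.} Enumerate the coincidences. We construct tame realisations $\Phi_0=\mathrm{id},\Phi_1,\ldots$ Let $\zeta_n=\psi_{\tau_n}^{-1}\circ\sigma^k$, where $\sigma^k$ is a slope sequence of $\Phi_n$, and let $\omega_n=\sup|\zeta_n|$. We suppress $k$ in the notation. The following will hold for all $k$.
\begin{enumerate}
\item[(a$_n$)] $|V(\Phi_n)-\Gamma(\tau_n)|\le4K'(\tau_n)t_n^2$, for a non-decreasing function $K'$ determined by $M(\tau)$.
\item[(b$_n$)] $1+\|\zeta_n\|\le e^{C_0\tau_n}$, and $\mu(h\circ\zeta_n)\le e^{C_0\tau_n}$ for all $h\in\cH$.
\item[(c$_n$)] $\omega_n\le C_1\eta$, and all frames of $\Phi_n$ are within $C_1\eta$ of $I$.
\end{enumerate}
These are clear for $n=0$. Assume them for $n$ and write $t=t_n$. By (b$_n$) with $h=\psi_{\tau_n}$, the realisation $\Phi_n$ is $M(\tau_n)$-stable.

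By (a$_n$), $|\Gamma(\tau_{n+1})-V(\Phi_n)|\le2t$. Let $\dot V$ be the orthogonal projection of this difference to the tangent space of $\cV$ at $V(\Phi_n)$. Then
\[
|V(\Phi_n)+\dot V-\Gamma(\tau_{n+1})|\le Ct^2,\qquad \dot V=t\,\Gamma'(\tau_n)+O(t^2).
\]
Apply Lemma~\ref{lem:step} with a large $R=R_n$, where $R_n\ge R_{n-1}+1$, and with a large $\Lambda$. Call the result $\Phi'$. We verify (a$_{n+1}$)--(c$_{n+1}$) for every tame realisation whose frames, hexagon and slope sequences are within some $\delta_n\le t^2$ of those of $\Phi'$. In particular $\Phi'$ is stable. So we may then take for $\Phi_{n+1}$ a realisation given by Lemma~\ref{lem:generic} that avoids the $n$-th coincidence.

The new hexagon is within $K'(\tau_n)t^2$ of $\Gamma(\tau_{n+1})$, where $K'(\tau_n)$ is the constant of Lemma~\ref{lem:step} plus a constant $C$. This gives (a$_{n+1}$).

Put $\lambda_n=\lambda(\tau_{n+1})/\lambda(\tau_n)\le1$. The transport from $\tau_n$ to $\tau_{n+1}$ is $\sigma\mapsto\psi_{\tau_{n+1}}(\lambda_n\psi_{\tau_n}^{-1}(\sigma))$. By \eqref{eq:riccati}, (a$_n$) and $|\Gamma'|,|\Gamma''|\le1$, it equals $\mathrm{id}+\Theta_k+O(t^2)$ in $C^1(\Omega)$. Hence Lemma~\ref{lem:step} and \eqref{eq:compose} give
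\begin{equation}\label{eq:zeta}
\zeta_{n+1}\approx\lambda_n\zeta_n,\qquad h\circ\zeta_{n+1}\approx h\circ(\lambda_n\zeta_n)\quad\text{for all } h\in\cH .
\end{equation}
The first relation implies $\|\zeta_{n+1}\|\le\|\zeta_n\|+Ct$. By (b$_n$) and the properties of $\cH$, the set $\{h\circ(\lambda_n\zeta_n):h\in\cH\}$ satisfies the assumptions of Lemma~\ref{lem:stable}. So the second relation implies $\mu(h\circ\zeta_{n+1})\le(1+Ct)e^{C_0\tau_n}$. Neither constant depends on $M$. Taking $C_0$ larger than both, we obtain (b$_{n+1}$).

For large $\Lambda$, the terms of $\zeta_n$ with $|j|\ge\Lambda$ are within $t^2$ of their limits. By \eqref{eq:zeta}, every term of $\zeta_{n+1}$ is therefore within $O(t^2)$ of the convex hull of the terms of $\lambda_n\zeta_n$ and the two limits of $\zeta_{n+1}$. By \eqref{eq:ends}, these limits are at most $C\eta(\tau_n)+O(t^2)$ in absolute value. Thus
\[
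\omega_{n+1}\le\max\{\lambda_n\omega_n,\,C\eta(\tau_n)\}+K_nt_n^2 ,
\]
and by iteration, for all $N\le n$,
\begin{equation}\label{eq:omega}
\omega_{n+1}\le\max\Big\{\frac{\lambda(\tau_{n+1})}{\lambda(\tau_N)}\,\omega_N,\;C\eta(\tau_N)\Big\}+\sum_{i\ge N}K_it_i^2 .
\end{equation}
With $N=0$ and \eqref{eq:steps} we get $\omega_{n+1}\le C\eta$.

A limit frame is determined by $v_k$ and its slope. So for large $R_n$, the frames of $\Phi_n$ on the tiles not contained in $H_{R_n}$ are within $C(\omega_n+\eta(\tau_n)+K_nt_n)$ of $I$; here $\omega_n$ is maximised over $k$. Lemma~\ref{lem:step} changes only these frames, by at most $K_nt_n$. Lemma~\ref{lem:generic} changes every frame by at most $\delta_n$. Consequently, if $i\le n$ is the largest index with $T\not\subseteq H_{R_i}$, the frame of $\Phi_{n+1}$ on $T$ satisfies
\begin{equation}\label{eq:final}
\|g_T-I\|\le C\big(\omega_i+\eta(\tau_i)+K_it_i\big)+\sum_{j\ge i}t_j^2 .
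\end{equation}
If there is no such index, then $\|g_T-I\|\le\sum_jt_j^2$. All these bounds are at most $C\eta$, with $C$ independent of $C_1$. This gives (c$_{n+1}$) for a suitable $C_1$ and completes the induction.

\emph{The limit.} Each tile lies in $H_{R_n}$ for all large $n$, and $\sum\delta_n<\infty$. So the $\Phi_n$ converge to a realisation $\Phi$ whose frames are within $C_1\eta$ of $I$. Hence $\Phi(\cP)$ is a vtv equipartition. Letting first $n$ and then $N$ tend to infinity in \eqref{eq:omega}, we find $\omega_n\to0$. Now \eqref{eq:final} shows that $g_T\to I$ as $T$ tends to infinity. This is (ii) if $\eta$ is small.

Finally, choose $R_n$ so large that $H_{R_n}$ contains the points of the coincidences treated before step $n$. Then Lemma~\ref{lem:step} does not affect them. Choose $\delta_n$ so small that step $n$ changes their left-hand sides, which are not zero, by a relative error of at most $2^{-n-2}$. Then no coincidence holds for $\Phi$, which is (i).
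\end{proof}

\section{A limit to the rate of convergence}\label{sec:rate}

Theorem~\ref{thm:main} yields incongruent triangles whose perimeters tend to $p_0$. For tilings of this combinatorial type, convergence cannot be improved to summability.

\begin{thm}\label{thm:rate}
Let $\{T_1,T_2,\ldots\}$ be a vtv equipartition of the plane that is combinatorially equivalent to $\cP$. If $\sum_n(\operatorname{perim}(T_n)-p_0)<\infty$, then all but finitely many tiles are equilateral.
\end{thm}

\begin{proof}
Take $\Delta$ equilateral and write the tiling as $\Phi(\cP)$. Among the shapes of triangles of unit area, the perimeter has a non-degenerate minimum at $\Delta$. The shear on an edge is a smooth function of the shapes of the two adjacent tiles, and it vanishes if both are equilateral. So the shears are square summable. Hence
\[
\Sigma(R)=\sum_{x\in L\setminus H_R}\ \sum_{i\not\equiv i'\ (\mathrm{mod}\ 3)}|a_i(x)a_{i'}(x)|
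\]
tends to $0$ as $R\to\infty$. For a lattice line $\ell$, take the supremum of $|a_k(x)|$ over $x\in\ell\setminus H_R$ and $e_k$ parallel to $\ell$. Let $m(R)$ be the sum of these suprema over all lines.

From each $x\in\ell\setminus H_R$, one of the two half-lines in $\ell$ misses $H_R$, and the shears tend to $0$ along it. Summing \eqref{eq:F} over this half-line gives $m(R)\le C'\Sigma(R)$, where $C'$ depends only on $\sup|a|$. As in \eqref{eq:bil}, $\Sigma(R)\le Cm(R)^2$. So $m(R)\to0$ and $m(R)\le CC'm(R)^2$, which forces $m(R)=0$ for large $R$. Thus all but finitely many tiles have the same frame and are congruent. By summability they are equilateral.
\end{proof}

\section{Face-to-face equipartitions of space into simplices}\label{sec:dim}

Let $u_1,\ldots,u_d$ be a basis of $\R^d$ with determinant $d!$. The simplices
\[
\conv\{x,\ x+u_{\pi(1)},\ \ldots,\ x+u_{\pi(1)}+\cdots+u_{\pi(d)}\},
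\]
where $x$ is an integer combination of the $u_i$ and $\pi$ is a permutation, form a face-to-face equipartition $\mathcal K$ \cite{freu}. For a suitable basis this is Coxeter's tiling of type $\tilde A_d$ by congruent simplices \cite{cox1}. For that basis, the surface areas of the tiles in the next theorem lie in an arbitrarily short interval. The proof builds on Theorem~\ref{thm:fr} and on the idea from \cite{fr1} of shearing each layer differently.

\begin{thm}\label{thm:dim}
Let $d\ge3$ and $\epsilon>0$. There is a face-to-face tiling of $\R^d$ by pairwise incongruent simplices of unit volume that arises from $\mathcal K$ by moving each vertex by at most $\epsilon$.
\end{thm}

\begin{proof}
We use coordinates with respect to the basis $u_i$. Every tile of $\mathcal K$ projects onto a tile $T$ of the analogous tiling of the $(x_1,x_2)$-plane, and onto an interval $[n_i,n_i+1]$ on each further axis. The planar tiling is an affine image of the equilateral one. By Theorem~\ref{thm:fr} there is a map $\Phi$ of the plane, uniformly as close to the identity as we like, that is affine on each $T$ with linear part $g_T$ of determinant $1$. The $g_T$ are pairwise distinct, because equal linear parts would give congruent tiles in Theorem~\ref{thm:fr}.

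Let $H$ be the span of $u_1,\ldots,u_{d-1}$, and put
\[
\Psi(x)=\big(\Phi(x_1,x_2),x_3,\ldots,x_d\big)+\sum_{i=3}^{d-1}f_i(x_i)\,u_1+f(x_d).
\]
Here $f_i:\R\to\R$ and $f:\R\to H$ are continuous, vanish at $0$, and are affine between consecutive integers. Their slopes on $[n,n+1]$ have norm at most $\delta2^{-|n|}$ for a small $\delta$, and the slopes of each $f_i$ are pairwise distinct. Then $\Psi$ is affine with determinant $1$ on each tile, and $\Psi-\mathrm{id}$ is uniformly small and a contraction. So $\Psi(\mathcal K)$ is a face-to-face equipartition close to $\mathcal K$. It remains to choose the slopes of $f$.

Let $s\in H$ be the slope of $f$ on $[n,n+1]$. The shapes of the tiles in the slab $n\le x_d\le n+1$ depend on $f$ only through $s$. Edges in the two boundary hyperplanes have constant lengths. Every other edge \emph{crosses} the slab; directed upwards, it has the form $y+s$ with $y\in u_d+H$. We treat the slabs one after the other. For almost every $s$, no crossing edge has the same length as an edge in an earlier slab. Every tile has a crossing edge, so this excludes congruences between different slabs.

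Now take two tiles in the same slab and a bijection between their vertices. The set of $s$ for which the bijection is an isometry is algebraic. It suffices to show that it is not all of $H$ unless the tiles coincide. So suppose that it is all of $H$. Then crossing edges correspond to crossing edges, and $|y+s|=|y'+s|$ for all $s\in H$ yields $y=y'$. The crossing edges of a tile form a complete bipartite graph on its vertices. Hence, for $s=0$, the bijection is a translation or a point reflection.

All edge vectors are close to lattice vectors, so the same relation holds between the two original tiles of $\mathcal K$. It follows that $\Psi$ has the same linear part on both. Therefore they have the same $T$ and the same $n_i$. The translation or point reflection thus preserves $T$ and all the intervals $[n_i,n_i+1]$. As no triangle is centrally symmetric, it is the identity, and the tiles coincide.
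\end{proof}

\end{document}
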